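\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Ainftycat}{\mathcal{C}\!\operatorname{at}_{A_\infty}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\del}{\partial}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\BB{\mathbb B}\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
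\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{example}[theorem]{Example}

\title{Rigidity and coherent actions on wrapped Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oh and Tanaka that the topological group of Liouville automorphisms of a Liouville sector acts homotopy coherently on its wrapped Fukaya category. We use neither Floer theory in bundles nor stabilization. Finitely many regular counts of holomorphic disks survive any small enough perturbation. As a result, the wrapped category extends to an equivariant presheaf with constant stalks, and the action follows from a general fact about such presheaves.
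\end{abstract}

\tableofcontents

\section{Introduction}

Liouville sectors have large groups of symmetries, and the wrapped Fukaya category is a natural invariant with which to study them. An automorphism carries branes to branes and holomorphic disks to holomorphic disks. So, once the auxiliary choices are organized, the \emph{discrete} group of automorphisms acts on the category.

It is less clear that this action respects the topology of the group. Paths of automorphisms ought to give natural equivalences, loops ought to give Hochschild cocycles, and all of this ought to be compatible with composition. Teleman conjectured as much for Hamiltonian actions of Lie groups \cite[Conjecture 2.9]{teleman}, and Savelyev developed the relevant Floer theory for monotone manifolds \cite{savelyev}. Oh and Tanaka \cite{OT} proved the following.

\begin{theorem}\label{thm:informal}
For every Liouville sector $M$ there is an $A_\infty$ homomorphism
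\[
\Aut^o(M)\to \Aut(\cW(M))
\]
from the topological group of Liouville automorphisms to the automorphism space of the wrapped Fukaya category. If $M$ carries a grading, a background class, or both, then the corresponding decorated group acts in the same way on the decorated category.
\end{theorem}

We write $\Aut(M)$ for the group in any of these cases. As in \cite{OT}, looping gives:

\begin{cor}
There is a map of $E_2$-algebras $\Omega\Aut(M)\to\Omega\Aut(\cW(M))$.
\end{cor}

Our purpose is to give a simpler proof of Theorem~\ref{thm:informal}. We know of two earlier constructions of such actions. The original one attaches a category to every bundle of sectors over a simplex by counting holomorphic sections. It requires connections, curvature and $C^0$ estimates in bundles, and a comparison of two kinds of continuation maps \cite{OTbundles}. It also requires smooth approximation for a diffeological classifying space \cite{OTsmooth}. The second, due to Lazarev, Sylvan and Tanaka \cite{LST}, avoids families of curves by building an $\infty$-category of stabilized sectors and proving a localization theorem for it. Their action is on the stabilized category $\colim_k\cW(M\times T^*[0,1]^k)$, which is known to recover $\cW(M)$ for Weinstein sectors.

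We need none of these constructions. Every curve we count is an ordinary holomorphic disk in $M$, of the kind used by Ganatra, Pardon and Shende \cite{GPS1} to define $\cW(M)$. Our families need only be continuous, and we never achieve transversality over more than one parameter value at a time. The word ``rigidity'' in the title refers to the reason this suffices: the wrapped category of a \emph{germ} of a family is just the wrapped category of its central member.

\begin{remark}[Sources]
The definition of $\cW(M)$ by localization, and the computation of its morphisms (Lemma~\ref{lem:wrapped}), are due to Abouzaid--Seidel and \cite{GPS1}. Our choice-free poset is a variant of the universal decorated poset of \cite[\S2.3]{GPS2}; see also \cite{morimura}, and see \cite{AGV} for another model with a strict action of a discrete group. The weights in Choice~\ref{choice:weights} are a soft version of Savelyev's maps to simplices. Persistence of disk counts under small deformations is familiar from family Floer theory \cite{abouzaid}. Lemma~\ref{lem:realization} is a standard principle for simplicial presheaves (compare \cite{dugger,bunk}), and the use of rigidity to compare a discrete group with a topological one goes back to Suslin \cite{suslin}. What we believe to be new is the rigid presheaf of Section~\ref{sec:wrapped}, and the observation that it yields the action.
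\end{remark}

\begin{warning}[The topology]
We understand a compact family of automorphisms to be conical outside a \emph{common} compact set (Definition~\ref{def:family}), as in \cite{LST}. The wording in \cite{OT} asks only for continuity on compact sets and on the contact boundary, which would let supports escape to infinity. However, the $C^0$ estimate behind their proof \cite[Theorem 4.20]{OTbundles} is for data conical near infinity on the total space of a bundle, so as far as we can tell it needs the same uniformity. We make no claim about non-uniform families.

For Lie group actions the two readings agree. The elements preserving the Liouville form outside a given compact set form a closed subset, one such subset has interior by Baire's theorem, and we may translate it to any point.
\end{warning}

\subsection{Future directions}

We have not compared the higher homotopies of our action with those of \cite{OT}, and we do not reprove their further theorem on cotangent bundles. Remark~\ref{rem:paths} describes how paths act, and Example~\ref{ex:circle} recovers their basic nontrivial example. A full comparison would be of interest.

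\subsection{Outline of proofs}

\begin{choice}
Fix a commutative ring $R$, of characteristic two if no orientation data are chosen. Let $\Ainftycat$ be the $\infty$-category of $R$-linear $A_\infty$-categories, taken to be $2$-periodic if no grading is chosen. For a group $H$ in spaces, let $\BB H$ be the $\infty$-category with one object whose endomorphisms are $H$.
\end{choice}

Here is the precise statement. Theorem~\ref{thm:informal} follows from it by passing to endomorphisms of the base point.

\begin{theorem}\label{thm:main}
There is a functor
\[
\BB\Aut(M)\to\Ainftycat
\]
taking the base point to $\cW(M)$. It extends the geometric action, in the following sense. Let $G\subset\Aut(M)$ be the subgroup preserving a chosen projection near $\del M$. This inclusion is a weak equivalence, and the discrete group underlying $G$ acts by pushing forward branes and intersection points.
\end{theorem}

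For each parameter space $U$ we define a category $\cW(U)$. Its objects are branes moved around by families $U\to G$, and its morphisms come from those configurations that happen to be regular over all of $U$. This is a presheaf, on which families of automorphisms act strictly. Hence the topological group $G$ acts on the geometric realization of $[n]\mapsto\cW(\Delta^n)$.

For a given $U$, few configurations are regular everywhere, and we do not attempt to compute $\cW(U)$. But regularity is an open condition, so every stalk of the presheaf is $\cW(M)$ (Proposition~\ref{prop:rigid}). Geometric realization depends only on stalks (Lemma~\ref{lem:realization}), so the realization is $\cW(M)$ too.

\subsection{Conventions}

As in \cite{GPS1}, continuation elements point from the more wrapped brane to the less wrapped one. The convention of \cite{OT} is recovered by taking opposite categories. We assume $\dim M>0$; in dimension zero all disks are constant and regular, and one simply drops the condition on triple points below. Questions of size are settled by enlarging the universe.

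\section{Geometric background}

Let $M$ be a Liouville sector with Liouville form $\theta$, symplectic form $\omega=d\theta$ and Liouville field $Z$. A set or structure is \emph{conical} if it is $Z$-invariant outside a compact set. A \emph{brane} is an exact conical Lagrangian, disjoint from a conical neighborhood of $\del M$, together with the relevant decorations.

\subsection{Families of automorphisms}

\begin{defn}\label{def:family}
A \emph{Liouville automorphism} is a diffeomorphism $\phi$ of $M$ with $\phi^*\theta=\theta+df$ for a compactly supported $f$. A \emph{family} over a locally compact space $U$ is a map $s\mapsto\phi_s$, continuous for the weak $C^\infty$ topology, such that locally in $s$ we have $\phi_s^*\theta=\theta$ outside a fixed compact set. The singular simplices of $\Aut^o(M)$ are the families over the topological simplices $\Delta^n$.
\end{defn}

We use the following strict models for the decorated groups.

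A grading is a principal $\ZZ$-bundle over the Lagrangian Grassmannian bundle of $M$ which is fiberwise the Maslov cover. A graded Lagrangian comes with a lift of its Gauss map \cite{seidelgraded}.

A background class $b\in H^2(M;\ZZ/2)$ is represented by a principal bundle $\cB\to M$ for the topological abelian group $B(\ZZ/2)$. The sum of the Pin extension of $GL_n(\RR)$ and the universal cover of $B(\ZZ/2)$ is a central extension of $GL_n(\RR)\times B(\ZZ/2)$ by $\ZZ/2$. A relative Pin structure on $L$ is a lift of $\mathrm{Fr}(TL)\times_L\cB|_L$ to this extension.

A \emph{decorated family} is a family together with continuous lifts to automorphisms of the chosen principal bundles. The space of isomorphisms between two principal bundles is equivalent to the space of homotopies between their classifying maps. So these groups model the groups $\Aut^{gr}$, $\Aut^b$ and $\Aut^{gr,b}$ of \cite{OT}.

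\begin{remark}\label{rem:decorations}
We use only two properties of decorations, and the theorem holds for any decorations that have them.
\begin{enumerate}
\item A homotopy of families lifts to a homotopy of decorated families with prescribed initial value.
\item Decorated automorphisms act on branes. The graded rank one module attached to a transverse intersection point, and the isomorphism of such modules attached to a rigid disk, are functorial for this action. They are locally constant when each brane is moved by its own decorated family.
\end{enumerate}
In the cases above, these are the covering homotopy theorem and the standard properties of orientation lines \cite[\S11]{seidelbook}. From now on all families are decorated.
\end{remark}

\subsection{Automorphisms near the boundary}

A \emph{defining function} is a function $I$ on a conical neighborhood of $\del M$ such that $ZI=\frac12I$ near infinity and $X_I$ points outward along $\del M$. Defining functions exist, and convex combinations of them are again defining functions. Each one determines a symplectic projection $\pi=\rho+iI$ from a conical neighborhood of $\del M$ to $\CC_{\mathrm{Re}\ge0}$, where $\rho|_{\del M}=0$ and $X_I\rho=-1$ \cite[\S2]{GPS1}.

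\begin{notation}
Fix $I$. Let $G(U)$ be the group of families over $U$ which, locally in $U$, preserve $I$ (and hence $\pi$) on a fixed conical neighborhood of $\del M$. If $\del M$ is empty, this is the group of all families.
\end{notation}

\begin{lemma}\label{lem:boundary}
The inclusion of the simplicial group $G(\Delta^\bullet)$ into the singular complex of $\Aut(M)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\phi_s$ be a family over $\Delta^n$ whose restriction to each proper face lies in $G$. We deform it into $G$ through such families. Put $I_{s,t}=(1-t)\phi_s^*I+tI$. Since $X_{I_{s,t}}$ is transverse to $\del M$, the equations
\[
X_{I_{s,t}}H_{s,t}=\del_tI_{s,t},\qquad H_{s,t}|_{\del M}=0
\]
have a unique solution on a conical neighborhood of $\del M$, which we may take to be independent of $(s,t)$. Uniqueness and homogeneity give $ZH_{s,t}=H_{s,t}$ near infinity.

Multiply $H_{s,t}$ by a conical cutoff equal to $1$ near $\del M$, and let $\psi_{s,t}$ be the resulting Hamiltonian flow in $t$. The flow is tangent to $\del M$ and homogeneous near infinity, so it is a family of Liouville automorphisms. From $X_HI=-X_IH$ we get $\psi_{s,t}^*I_{s,t}=I_{s,0}$ on a smaller conical neighborhood. There $\phi_s\psi_{s,t}^{-1}$ pulls $I$ back to $I_{s,t}$, so it preserves $I$ when $t=1$. For $s\in\del\Delta^n$ we have $\del_tI_{s,t}=0$ near $\del M$, so it preserves $I$ for all $t$. Finally, lift this homotopy by Remark~\ref{rem:decorations}(1).
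\end{proof}

\section{Imported results}

We collect the facts that we quote. None of them concerns group actions or families of sectors.

\subsection{Floer theory in a single sector}

Let $\cS_1=\RR\times[0,1]$. For $k\ge2$, let $\cS_k$ be the universal family of disks with $k+1$ boundary punctures, and fix consistent strip-like ends. A system of smooth maps out of the $\cS_k$ is \emph{consistent} if
\begin{itemize}
\item the map on $\cS_1$ is translation invariant and gives the maps on all strip-like ends, and
\item near the boundary of the moduli space, the map on $\cS_k$ is obtained by gluing those for smaller $k$.
\end{itemize}
If the maps depend on boundary labels, one uses the maps for the appropriate subsequences of labels. For a convex target, a system that is consistent up to $k-1$ extends to $k$ \cite[\S9]{seidelbook}.

Branes $L_0,\dots,L_k$ are in \emph{general position} if they are pairwise transverse, pairwise disjoint at infinity, and have no triple points. We use consistent almost complex structures which are $\omega$-compatible, are conical, and make $\pi$ holomorphic on a conical neighborhood of $\del M$. Such data are \emph{regular} if the branes are in general position and all moduli spaces of disks, for all subsequences, are transversely cut out. Strips count as disks, and are taken nonconstant and modulo translation.

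\begin{recollection}\label{rec:disks}
The following are standard; see \cite[\S\S8--11]{seidelbook}, \cite[\S3.2]{GPS1}, and also \cite{FH,FHS}.
\begin{enumerate}
\item\label{it:gromov} (Compactness.) Consider a sequence of disks in a compact subset of $M\setminus\del M$, with boundary on fixed branes in general position, for consistent tame almost complex structures converging in $C^\infty$. A subsequence converges to a broken disk. Its virtual dimension is the sum of those of the components of the limit, plus the number of breakings.
\item\label{it:gluing} (Linear gluing.) If every component of the limit is regular, then so are all but finitely many disks in the subsequence.
\item\label{it:generic} (Transversality.) Nonconstant disks are regular after a generic perturbation of the almost complex structure over an open set meeting each domain under consideration. For strips, one uses $t$-dependent perturbations over $0<t<1$.
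\end{enumerate}
\end{recollection}

A \emph{Floer poset} is a poset $Q$ with a brane $L_q$ for each $q$, and consistent regular data for all chains $q_0>\dots>q_k$. It has a strictly unital $A_\infty$-category $\cO_Q$ with object set $Q$, where
\[
\cO_Q(p,q)=\begin{cases}CF^*(L_p,L_q)&p>q,\\ R&p=q,\\ 0&\text{otherwise.}\end{cases}
\]
A \emph{map} of Floer posets preserves $>$ and all the data. It induces a strict functor.

\begin{recollection}\label{rec:wrapping}
We use the following from \cite[\S\S3.3--3.5]{GPS1} and \cite[\S2]{GPS2}.
\begin{enumerate}
\item An isotopy $L\rightsquigarrow L'$ which is positive at infinity has a continuation element in $HF^0(L',L)$. These elements are natural under automorphisms preserving $\pi$.
\item\label{it:HW} There is a graded category $HW$ of branes, the wrapped Donaldson--Fukaya category. It receives functors $H^*\cO_Q\to HW$ compatible with maps of Floer posets. Continuation elements are invertible in $HW$, and isotopic branes are isomorphic.
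\item\label{it:cofinal} Every brane has a cofinal sequence of positive isotopies $L=L^0\rightsquigarrow L^1\rightsquigarrow\cdots$. For any such sequence, $\colim_iHF^*(L^i,K)\to HW(L,K)$ is an isomorphism.
\item\label{it:defW} Let $L_0,L_1,\dots$ represent all isotopy classes of branes, and choose cofinal sequences $L_a^i$, all in general position. Order the pairs $(i,a)$ by the index $i$, and choose any consistent regular data. Then $\cW(M)$ is the localization of the resulting directed category at the continuation elements $L_a^{i+1}\to L_a^i$. Up to equivalence it is independent of the choices.
\end{enumerate}
\end{recollection}

\subsection{Localizations of \texorpdfstring{$A_\infty$}{A-infinity}-categories}

\begin{recollection}\label{rec:algebra}
In the periodic case, replace $R$ by $R[u^{\pm1}]$ below.
\begin{enumerate}
\item\label{it:compact} $\Ainftycat$ is equivalent to the $\infty$-category of dg categories \cite{COS,tanaka}, and so is compactly generated \cite[\S2]{TV}. Filtered colimits of strict functors are computed strictly, and commute with $H^*$.
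\item\label{it:loc} For a set $C$ of morphisms of $H^0\cA$, the localization $\cA[C^{-1}]$ is initial among categories under $\cA$ in which $C$ is invertible \cite[\S5]{OTloc}. It is therefore functorial in $(\cA,C)$ and commutes with filtered colimits.
\item\label{it:telescope} Suppose $\cA$ has cofibrant morphism complexes, as $\cO_Q$ does. Let $\cdots\to q^1\to q^0$ be a sequence in $C$, and suppose that the module $N=\colim_iH^*\cA(q^i,-)$ inverts $C$. Then $N\to H^*(\cA[C^{-1}])(q^0,-)$ is an isomorphism \cite[Lemma 3.16]{GPS1}.
\end{enumerate}
\end{recollection}

The last statement also holds for the ordinary localization $(H^*\cA)[C^{-1}]$ of graded categories. Indeed, if a module $N'$ inverts $C$, then $\hom(N,N')=\lim_iN'(q^i)=N'(q^0)$, and Yoneda's lemma applies.

\subsection{Sheaves of spaces}

\begin{recollection}\label{rec:sheaves}
Let $U$ be an open subset of a simplex.
\begin{enumerate}
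\item\label{it:small} For any open cover of $U$, the singular simplices lying in some member of the cover form a subcomplex whose inclusion into the singular complex is a weak equivalence \cite[\S A.3]{HA}.
\item\label{it:points} A map of sheaves of spaces on $U$ which is an equivalence on all stalks is an equivalence. This holds because $U$ is paracompact and of finite covering dimension \cite[7.2.1.17, 7.2.3.6]{HTT}.
\end{enumerate}
\end{recollection}

\section{Actions from rigid presheaves}

This section is purely homotopy-theoretic. It explains when an action of a discrete group extends to the topological group.

\subsection{Realization depends only on stalks}

Let $\cT$ be the category of open subsets of simplices and continuous maps. For a presheaf $F$ on $\cT$ and a point $s\in U$, write
\[
F_s=\colim_{s\in V\subset U}F(V),\qquad |F|=\colim_{[n]\in\Delta^{\mathrm{op}}}F(\Delta^n).
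\]

\begin{defn}
$F$ is \emph{rigid} if the pullback map $F(\pt)\to F_s$ is an equivalence for all $U$ and all $s\in U$.
\end{defn}

\begin{lemma}\label{lem:realization}
If $F$ is a rigid presheaf of spaces, then $F(\pt)\to|F|$ is an equivalence.
\end{lemma}

\begin{proof}
An open cover of $U$ generates a sieve in the presheaf represented by $U$. Let $F\to F^\#$ be the localization at all of these sieve inclusions. The functor $|-|$ preserves colimits, and it inverts the inclusions by Recollection~\ref{rec:sheaves}(\ref{it:small}). Each stalk functor also preserves colimits, and it inverts the inclusions because any germ of a map to $U$ factors through a member of the cover. So $F\to F^\#$ is an equivalence on realizations and on stalks.

Let $E$ be the constant presheaf with value $F(\pt)$. By hypothesis $E\to F$ is an equivalence on stalks, hence so is $E^\#\to F^\#$. The sieve generated by a cover is the colimit of its \v{C}ech nerve, so $E^\#$ and $F^\#$ restrict to sheaves on each $U$. By Recollection~\ref{rec:sheaves}(\ref{it:points}), $E^\#\to F^\#$ is an equivalence. Thus $F(\pt)=|E|\simeq|E^\#|\simeq|F^\#|\simeq|F|$.
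\end{proof}

\subsection{Extending the action}

\begin{prop}\label{prop:formal}
Let $F$ be a rigid presheaf on $\cT$ with values in a compactly generated $\infty$-category $\cC$. Let $G$ be a presheaf of groups acting on $F$. Then the action of $G(\pt)$ on $F(\pt)$ extends to a functor $\BB|G|\to\cC$.
\end{prop}

\begin{proof}
Let $\cP$ be the $\infty$-category of presheaves of spaces on the compact objects of $\cC$. The restricted Yoneda functor $y:\cC\to\cP$ is fully faithful and preserves filtered colimits. So $\Map(T,F)$ is rigid for every compact $T$. Colimits in $\cP$ are computed objectwise, and Lemma~\ref{lem:realization} shows that
\begin{equation}\label{eq:real}
yF(\pt)\to|yF|
\end{equation}
is an equivalence.

The simplicial group $G(\Delta^\bullet)$ acts on the simplicial object $yF(\Delta^\bullet)$. Geometric realization in $\cP$ preserves finite products, so $|G|$ acts on $|yF|$, and \eqref{eq:real} is $G(\pt)$-equivariant. This action is a functor $\BB|G|\to\cP$. By \eqref{eq:real} it takes values in the full subcategory $\cC$.
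\end{proof}

\section{The wrapped Fukaya categories}\label{sec:wrapped}

We now construct a presheaf $\cW$ to which Proposition~\ref{prop:formal} applies. First we let each brane carry its own Floer data, so that regularity becomes a \emph{property} of a tuple of objects. We show that this property is open, define $\cW(U)$, and compute the stalks.

\subsection{Floer data carried by objects}

Let $\cG$ be the set of Riemannian metrics $g$ on $M$ such that
\begin{itemize}
\item $\mathcal L_Zg=g$ near infinity, and
\item on some conical neighborhood of $\del M$, the bundle $\ker d\pi$ is $g$-orthogonal to its symplectic complement, and $d\pi$ is an isometry on that complement.
\end{itemize}
This set is nonempty, convex, and preserved by $G(\pt)$. Polar decomposition assigns to $g\in\cG$ a compatible almost complex structure $J(g)$, which is conical and makes $\pi$ holomorphic near $\del M$. The assignment is $G(\pt)$-equivariant, and it is a submersion at each point of $M$. For a map $\cS_k\to\cG$, we require the two conditions to hold on regions independent of the point of $\cS_k$.

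\begin{choice}\label{choice:weights}
Fix consistent maps $w^k=(w^k_0,\dots,w^k_k):\cS_k\to\Delta^k$ with $w^1(\tau,t)=(1-t,t)$. Here the vertices of $\Delta^k$ are the boundary labels, so an end or a component with labels $i_0<\dots<i_l$ is mapped by $w^l$ to the corresponding face. Such maps exist because simplices are convex.
\end{choice}

\begin{defn}
An \emph{equipped brane} is a pair $x=(L,g)$, where $L$ is a brane and $g=(g^k:\cS_k\to\cG)_{k\ge1}$ is a consistent system not depending on labels. To a tuple $\sigma=(x_0,\dots,x_k)$ we assign
\begin{equation}\label{eq:J}
J_\sigma=J\Big(\sum_{i=0}^k w^k_i\,g^k_i\Big).
\end{equation}
\end{defn}

These almost complex structures are consistent, since the weights and the metrics are. They are also $G(\pt)$-equivariant. We call $\sigma$ \emph{regular} if \eqref{eq:J} defines regular data. Tuples with at most one entry are regular.

\begin{lemma}\label{lem:generic}
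Let $\Sigma$ be a finite set of regular tuples. Let $L$ be a brane in general position with the branes of each $\sigma\in\Sigma$. Then $L$ underlies an equipped brane $x$ such that the concatenation $x\sigma$ is regular for every $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is closed under taking subsequences. We choose $g^k$ by induction on $k$, so that $x\sigma$ is regular whenever $\sigma$ has $k$ entries. Start with any consistent extension of $g^1,\dots,g^{k-1}$. The disks in question stay in a compact subset of $M\setminus\del M$, as we recall in Step~1 of Lemma~\ref{lem:open}. So the conditions defining $\cG$ do not restrict our perturbations.

For $k=1$ we have $w^1_0>0$ on $0<t<1$, and we apply Recollection~\ref{rec:disks}(\ref{it:generic}). Let $k\ge2$. Disks whose domains are near the boundary of the moduli space are already regular, by induction and Recollection~\ref{rec:disks}(\ref{it:gromov}),(\ref{it:gluing}). Each remaining domain contains an open set, just outside its output end, on which $w^k_0>0$. Varying $g^k$ there produces an arbitrary small variation of $J_{x\sigma}$. There are no constant disks, since there are no triple points. So a generic variation makes $x\sigma$ regular, for all of the finitely many $\sigma$ at once.
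\end{proof}

\subsection{Regularity is open}

\begin{defn}
A \emph{moving brane} over $U\in\cT$ is a pair $\xi=(\phi,x)$, where $\phi\in G(U)$ and $x$ is an equipped brane. Its value at $s\in U$ is the equipped brane $\xi(s)=\phi_s(x)$. A tuple of moving branes is \emph{regular} if its value at every point of $U$ is regular.
\end{defn}

\begin{lemma}\label{lem:open}
Let $\sigma=(\xi_0,\dots,\xi_k)$ be a tuple of moving branes over $U$. The set of $s$ for which $\sigma(s)$ is regular is open. Over this set the modules $CF^*(\xi_i(s),\xi_j(s))$, for $i<j$, form local systems, and the $A_\infty$ operations are maps of local systems.
\end{lemma}

\begin{proof}
Suppose $\sigma(s_0)$ is regular, and let $A$ be a compact neighborhood of $s_0$. Over $A$, the branes $L_i(s)$ and the almost complex structures are conical outside a single compact set. Hence, after shrinking $A$, the branes stay in general position and their intersection points move continuously. This gives the local systems.

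\emph{Step 1: all disks over $A$ lie in one compact set $K\subset M\setminus\del M$.} This is the estimate of \cite[\S3.2]{GPS1}, and we recall it to see that it is uniform. The energy of a disk is a sum of values of primitives at its corners, so it is bounded. For some $\epsilon>0$ independent of $s$, the branes avoid $\{\mathrm{Re}\,\pi\le\epsilon\}$ and $\pi$ is holomorphic there. By the open mapping theorem, the disks avoid this region too.

Being conical outside a fixed compact set, the data have uniformly bounded geometry. Cut each domain into pieces of bounded geometry, using squares $[\tau,\tau+1]\times[0,1]$ in the ends and necks. Monotonicity, applied to the graph of the disk, bounds the diameter of the image of each piece. The image of a square meets two different branes. The distance between these tends to infinity at infinity, uniformly in $s$, so the square maps into a fixed compact set. Every piece is joined to a square by a bounded number of pieces, which proves the claim.

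\emph{Step 2: we may hold the branes fixed.} Transverse submanifolds without triple points are stable under small perturbations. So for $s$ near $s_0$ there are diffeomorphisms $\chi_s$, continuous in $s$ and with $\chi_{s_0}=\mathrm{id}$, which carry each $L_i(s)$ to $L_i(s_0)$ in a neighborhood of $K$. They turn disks at $s$ into disks with boundary on the $L_i(s_0)$, holomorphic for $(\chi_s)_*J_{\sigma(s)}$. Near $K$ these structures converge in $C^\infty$ to $J_{\sigma(s_0)}$ as $s\to s_0$. In particular they are $\omega$-tame.

\emph{Step 3: the counts persist.} Let $s_n\to s_0$, and let $u_n$ be a disk at $s_n$, for $\sigma$ or one of its subsequences. By Recollection~\ref{rec:disks}(\ref{it:gromov}) we may assume that $u_n$ converges to a broken disk at $s_0$. Its components are regular, so $u_n$ is regular for large $n$ by Recollection~\ref{rec:disks}(\ref{it:gluing}). This proves openness.

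Suppose moreover that each $u_n$ has virtual dimension zero. No component of the limit has negative dimension, so the limit is a single rigid disk. There are finitely many rigid disks at $s_0$, and by the implicit function theorem each deforms uniquely to nearby parameters. We have just shown that these deformations account for all rigid disks at parameters close to $s_0$. Their signs are locally constant by Remark~\ref{rem:decorations}(2).
\end{proof}

\subsection{The presheaf}

We need a poset whose chains are regular, and which is functorial even though distinct moving branes may become equal on restriction. We get one by letting each object list the tuples that may follow it.

\begin{construction}[$P(U)$]
An element of $P(U)$ is a pair $p=(\xi_p,\Sigma_p)$. Here $\xi_p$ is a moving brane over $U$, and $\Sigma_p$ is a finite set of tuples of moving branes, containing the empty tuple, such that $\xi_p\sigma$ is regular for all $\sigma\in\Sigma_p$. Put
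\[
\overline\Sigma_p=\Sigma_p\cup\{\xi_p\sigma:\sigma\in\Sigma_p\},
\qquad\text{and declare}\qquad
p>q\iff\Sigma_p\supset\overline\Sigma_q .
\]
This relation is transitive. It is irreflexive because $\overline\Sigma_p$ contains a tuple longer than any in $\Sigma_p$. If $p_0>\dots>p_k$, then descending induction gives $(\xi_{p_i},\dots,\xi_{p_k})\in\overline\Sigma_{p_i}$. So every chain gives a regular tuple.
\end{construction}

\begin{construction}[$\cW(U)$]
Let $\cO(U)$ be the $A_\infty$-category with object set $P(U)$ and morphisms
\[
\cO(U)(p,q)=\begin{cases}\Gamma\big(U,CF^*(\xi_p,\xi_q)\big)&p>q,\\ R&p=q,\\ 0&\text{otherwise.}\end{cases}
\]
Here $\Gamma$ denotes locally constant sections. The operations are defined pointwise, which makes sense by Lemma~\ref{lem:open}, and $1\in R$ is a strict unit.

Suppose that $p>q$, and that $\xi_p=(\phi,x')$ and $\xi_q=(\phi,x)$ have the \emph{same} family $\phi$. Then $\phi$ identifies $CF^*(\xi_p,\xi_q)$ with the constant system $CF^*(x',x)$. Let $C(U)$ consist of the classes obtained in this way from continuation elements in $HF^0(x',x)$. Define
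\[
\cW(U)=\cO(U)[C(U)^{-1}].
\]
\end{construction}

Pullback along a map $V\to U$ preserves regularity and the relation $>$. It therefore gives a strict functor $\cO(U)\to\cO(V)$ carrying $C(U)$ into $C(V)$.

An element $\psi\in G(U)$ acts on moving branes by $(\phi,x)\mapsto(\psi\phi,x)$, and on Floer cochains by pushing forward intersection points. Since \eqref{eq:J} is equivariant, this is a strict action on $\cO(U)$. It preserves $C(U)$ and commutes with pullback. By Recollection~\ref{rec:algebra}(\ref{it:loc}), we obtain a presheaf
\[
\cW:\cT^{\mathrm{op}}\to\Ainftycat
\]
with an action of the presheaf of groups $G$.

\subsection{Computing the stalks}

A \emph{marked} Floer poset is a Floer poset $Q$ together with a set $C$ of continuation elements in $H^0\cO_Q$. Maps are required to preserve the markings, and subposets carry the induced order and marking.

\begin{defn}
A marked Floer poset is \emph{wrapped} if each element $q$ begins a sequence $q=q^0<q^1<\cdots$ such that
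\begin{itemize}
\item every element of $Q$ lies below some $q^i$, and
\item the branes $L_{q^i}$ form a cofinal sequence whose continuation elements lie in $C$.
\end{itemize}
It is \emph{locally wrapped} if it is a filtered union of wrapped subposets.
\end{defn}

\begin{lemma}\label{lem:wrapped}
A map $Q\to Q'$ of locally wrapped posets induces a fully faithful functor between the localizations. This functor is an equivalence if every brane of $Q'$ is isotopic to a brane of $Q$.
\end{lemma}

\begin{proof}
Consider the functors
\[
H^*\big(\cO_Q[C^{-1}]\big)\longleftarrow(H^*\cO_Q)[C^{-1}]\longrightarrow HW .
\]
They are natural in $Q$, and the left one is bijective on objects. Isotopic branes are isomorphic in $HW$, so it suffices to show that both functors are fully faithful. The localizations commute with filtered unions, so we may assume that $Q$ is wrapped.

Fix $q$, and put $N=\colim_iH^*\cO_Q(q^i,-)$. Any $p$ lies below $q^i$ for all large $i$, so $N\cong HW(L_q,-)$ by Recollection~\ref{rec:wrapping}(\ref{it:cofinal}). In particular $N$ inverts $C$. By Recollection~\ref{rec:algebra}(\ref{it:telescope}) and the remark following it, $N$ also computes the morphisms out of $q$ in both localizations.
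\end{proof}

\begin{prop}[Rigidity]\label{prop:rigid}
The presheaf $\cW$ is rigid.
\end{prop}

\begin{proof}
Fix $s\in U$. By Lemma~\ref{lem:open}, an element of the stalk $P_s$ is a pair $(\xi,\Sigma)$ made of germs of moving branes, subject only to the condition that each $\xi\sigma$ be regular \emph{at the point $s$}. Taking values at $s$ makes $P_s$ a Floer poset in $M$, and $\cO_s=\cO_{P_s}$. It is marked by $C_s$, because continuation elements are natural under each $\phi_s$. By Recollection~\ref{rec:algebra}(\ref{it:compact}),(\ref{it:loc}),
\[
\cW_s\simeq\cO_{P_s}[C_s^{-1}].
\]

We claim that $P_s$ is locally wrapped. First observe:
\begin{itemize}
\item[$(*)$] Given $p_1,\dots,p_m\in P_s$, a germ $\phi\in G_s$ and a brane $L$, there is $p>p_1,\dots,p_m$ with $\xi_p=(\phi,(L',g))$, where $L'$ is an arbitrarily small perturbation of $L$.
\end{itemize}
Indeed, let $\Sigma_p=\bigcup_j\overline\Sigma_{p_j}$. Choose $L'$ so that $\phi_sL'$ is in general position with the values at $s$ of these tuples. Equip $\phi_sL'$ using Lemma~\ref{lem:generic}, and pull the metrics back by $\phi_s$.

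Now let $a_0,a_1,\ldots\in P_s$. We build finite subsets $\{a_0\}=Q_0\subset Q_1\subset\cdots$. When an element $q$ with $\xi_q=(\phi,(L,g))$ first appears, set $q^0=q$ and choose a cofinal sequence $L=L^0\rightsquigarrow L^1\rightsquigarrow\cdots$. To form $Q_{n+1}$, adjoin $a_{n+1}$ and, for each $q\in Q_n$, the next term $q^i$ of its sequence. We choose this term by $(*)$. It lies above all of $Q_n$, it has the same germ $\phi$ as $q$, and its brane is a small perturbation of the midpoint of the isotopy $L^{i-1}\rightsquigarrow L^i$.

Positivity is an open condition, so these branes are interleaved with the $L^i$ by positive isotopies. Hence they are cofinal, and so are their images under $\phi_s$. The continuation elements $q^i\to q^{i-1}$ lie in $C_s$, since the germs agree. Thus $\bigcup_nQ_n$ is wrapped. We have shown that every countable subset of $P_s$ lies in a countable wrapped subposet, which proves the claim.

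The case $U=\pt$ shows that $P(\pt)$ is locally wrapped as well. Pullback and restriction to $s$ give maps of marked Floer posets
\[
P(\pt)\to P_s\to P(\pt)
\]
whose composite is the identity. The second map is surjective, so it induces an equivalence of localizations by Lemma~\ref{lem:wrapped}. Therefore the first does too.
\end{proof}

\begin{lemma}\label{lem:compare}
$\cW(\pt)\simeq\cW(M)$.
\end{lemma}

\begin{proof}
Take branes $L^i_a$ as in Recollection~\ref{rec:wrapping}(\ref{it:defW}), and let $Q'$ be the set of pairs $(i,a)$ ordered by $i$. Let $Q$ be the same set with the weaker order
\[
(i,a)>(j,b)\iff i>j\ \text{ and }\ i+a>j+b .
\]
Each element of $Q$ has finitely many predecessors. By Lemma~\ref{lem:generic} and induction on $i$, we can equip the branes so that all chains of $Q$ are regular. Call the equipped branes $x_q$. Extend these almost complex structures to the remaining chains of $Q'$ by the usual induction. Mark both posets by the continuation elements $L_a^{i+1}\to L_a^i$. Then both are wrapped, and the localization of $\cO_{Q'}$ is $\cW(M)$.

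For $q\in Q$, let $\Sigma_q$ be the set of tuples of moving branes $(1,x_r)$ given by the chains below $q$, including the empty chain. Then $q\mapsto((1,x_q),\Sigma_q)$ is a map of marked Floer posets $Q\to P(\pt)$. Apply Lemma~\ref{lem:wrapped} to $Q'\leftarrow Q\to P(\pt)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The presheaf of groups $G$ acts on $\cW$, which is rigid by Proposition~\ref{prop:rigid}. Since $\Ainftycat$ is compactly generated, Proposition~\ref{prop:formal} gives a functor
\[
\BB|G|\to\Ainftycat
\]
extending the action of $G(\pt)$ on $\cW(\pt)$. By construction, that action pushes forward branes and intersection points. Finally, $\BB|G|\simeq\BB\Aut(M)$ by Lemma~\ref{lem:boundary}, and $\cW(\pt)\simeq\cW(M)$ by Lemma~\ref{lem:compare}.
\end{proof}

\begin{remark}[How paths act]\label{rem:paths}
The $1$-simplices of the realization assign to each object $p$ over an interval $[a,b]$ an isomorphism $\tau_p:p(a)\to p(b)$ in $HW$. It is natural in $p$ and is the identity for constant $p$. The $2$-simplices show that it is multiplicative under subdivision of the interval. When $\xi_p=(\phi,x)$, it is the isomorphism by which the path $\phi$ acts on $x$.

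Near any time $t_0$ there are a constant object $q>p$ and a locally constant class $c(t)\in HF^0(q,p(t))$ such that $c(t_0)$ is a continuation element. Naturality forces the isomorphism $p(t_0)\to p(t)$ to be $c(t)\,c(t_0)^{-1}$. So paths act by following intersection points.
\end{remark}

\begin{example}\label{ex:circle}
Let $S^1$ act on $M=T^*S^1$ by rotation, and let $L$ be a fiber. The nonzero ring $HW(L,L)$ is graded by $\pi_1M=\ZZ$. Following intersection points preserves this grading, provided that we move the lifts of branes to the universal cover continuously. A $k$-fold rotation translates the lift of $L$ by $k$, so it gives an automorphism of $L$ of degree $\pm k$. Hence $\pi_1S^1\to\pi_1\Aut(\cW(T^*S^1))$ is injective, in agreement with \cite{OT}.
\end{example}

\end{document}
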